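# Consecutive-Capture Strategies and the Value of 3D Heterogeneous Multiplayer Reach-Avoid Differential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a 3D reach-avoid game in which $N_p$ faster pursuers guard a half-space against $N_e$ evaders and may capture them one after another. A pursuer-evader matching certifies at most one capture per pursuer. We show that consecutive capture changes the order of the outcome. Suppose first that the evaders have a positive reaction time and that a pursuer may decline a capture. We give an explicit quantity, computable in polynomial time, that determines the value of the whole game up to a constant factor and an arbitrarily short head start. Under point capture, one pursuer is worth $\Theta(n^{1/3})$ captures against a crowd of $n$ evaders, and $\Theta(n^{2/3})$ pursuers are necessary and sufficient to stop the crowd. If the evaders react instantly, then for every speed ratio $\alpha>1$ a deterministic strategy captures the whole crowd with $O(n^{\theta})$ pursuers, where $\theta<3/4$ and $\theta\to2/3$ as $\alpha\to\infty$. Finally, we prove that instant reaction strictly lowers the exponent $1/3$.

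## 1 Introduction

*Problem description and motivation:* A team of pursuers guards a half-space against a team of slower evaders. A pursuer that has made a capture stays in the game. How many evaders can the team stop, and how large must it be to stop all of them?

Yan, Duan, Shi, Zhong and Bullo [1] posed this game in 3D, with heterogeneous speeds and capture radii. They solved the subgame with one evader and combined its outcomes by matching coalitions of pursuers to evaders. Their approximation ratio compares one matching with the best matching, and it does not bound the value of the game. A matching certifies at most $N_p$ captures, so it can certify a complete defense only when $N_p\ge N_e$. This paper treats the whole game, with all of its stages.

*Literature review:* The use of one-evader subgames, in the sense of Isaacs [2], followed by an assignment goes back to [3] and was developed in [4,1]. Recent variants use weighted matchings [5] or allow delayed information [6]. Shishika, Paulos and Kumar [7] proved matching upper and lower bounds for a class of configurations in perimeter defense. In their model a defender is consumed by its first capture.

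Successive pursuit has been analyzed for two or three evaders [8,9]. Finite-time capture of many evaders, with no goal to defend, is proved in [10]. Agasti et al. [11] guard a point with one pursuer against many evaders, under a lower bound on the capture radius. Clark et al. [12] obtain scaling relations for particular swarm algorithms from simulations. We know of no earlier two-sided estimate for the value of the game in [1]. Nor do we know of a proof that $o(N_e)$ point pursuers can stop $N_e$ adversarial evaders.

The exponent $2/3$ is familiar from static routing: the shortest tour through $n$ points of a cube has length $O(n^{2/3})$, and this is sharp [13,14]. Targets with prescribed velocities are treated in [15,16]. Here the trajectories are unknown and hostile.

We borrow several ideas. These are the ordering of points along a space-filling curve [17], hierarchical random walks [18], and the use of heavy-tailed walks against a blind opponent [19]. Lemma 2.2 is a form of the classical pursuit strategy for lifeline games [2,20].

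*Contributions:*

i) When the evaders have a positive reaction time, we estimate the value of the whole game from both sides, for arbitrary team sizes and deployments (Theorem 4.1). Polynomial-time strategies for the two teams attain the bounds.

ii) In the same model we prove the sharp force law $N_p\asymp N_e^{2/3}$ (Theorem 4.2 and Corollary 4.1).

iii) When the evaders react instantly, as in [1], we prove that $O(N_e^\theta)$ pursuers suffice, with $\theta<3/4$ for every speed advantage. For point capture we also estimate the value within a factor $N_e^{O(1/\log\alpha)}$.

iv) We show that evaders who react instantly hold one pursuer to polynomially fewer than $N_e^{1/3}$ captures (Theorem 5.1). Thus the two models have different laws.

The results have three limitations. The constants are large and are not optimized. The upper bound for an arbitrary deployment gives the evaders a short head start. For instant reaction and finite $\alpha$, we do not determine the exact exponents.

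*Paper organization:* Section 2 describes the game. Section 3 treats one crowd of evaders, and Section 4 treats the whole game. Section 5 shows what instant reaction gains for the evaders, and Section 6 concludes.

*Notation:* The Euclidean norm is $\|\cdot\|$, the cardinality of a set $S$ is $|S|$, and $a^+=\max\{a,0\}$. The height of a point is its $z$-coordinate. We write $a\asymp b$ if $a/b$ lies between two positive constants.

## 2 Problem Description

### 2.1 Multiplayer Reach-Avoid Differential Games

The goal region is $\Omega_{\rm goal}=\{z\le0\}\subset\mathbb R^3$, and its boundary plane is $\mathcal T$. Pursuers $P_1,\dots,P_{N_p}$ and evaders $E_1,\dots,E_{N_e}$ move along Lipschitz trajectories with
$$\|\dot{\mathbf x}_{P_i}\|\le v_{P_i},\qquad \|\dot{\mathbf x}_{E_j}\|\le v_{E_j}.$$
Pursuer $P_i$ starts at $\mathbf p_i\in\mathbb R^3$, and its capture ball has radius $r_i\ge0$. An evader leaves the game when it is captured or reaches $\Omega_{\rm goal}$. The payoff is the number of captures. This is the game of [1], except that players may move below their top speeds.

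**Assumption 2.1** (Speeds and Deployment). For all $i$ and $j$,
$$1\le v_{E_j}\le v_E<v_P\le v_{P_i}\le\bar v,\qquad r_i\le H,$$
and the initial height of $E_j$ lies in $(0,H]$.

Horizontal positions are unrestricted. Put $\alpha=v_P/v_E>1$ and fix $\varepsilon\in(0,1]$. The letters $c,C,K$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $v_E,v_P,\bar v,H,\varepsilon$. They never depend on the numbers or positions of the players.

### 2.2 Information Structure

A pursuit strategy is nonanticipating: the pursuers' trajectories on $[0,t]$ depend only on what they have observed on $[0,t]$. A captured evader is no longer observed. We consider two models.

**Model I** (Instant Reaction). An evader is captured as soon as it meets a capture ball. The value $V_{\rm I}$ is the largest payoff that a deterministic pursuit strategy guarantees against all evader trajectories.

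**Model II** (Positive Reaction Time). The evaders' trajectories on $[0,t+\varepsilon]$ are determined by the history on $[0,t]$. The part of a trajectory after capture is specified but ignored. The pursuers may randomize, and a pursuer may decline to capture an evader in its capture ball. The value $V_{\rm II}$ is the supremum of the expected payoffs that they can guarantee.

We write $V_{\rm I}^{+}$ and $V_{\rm II}^{+}$ for the values when the evaders have a *head start*, meaning that the pursuers neither move nor capture before time $2\varepsilon$.

In Model I we regard a captured evader as standing still where it was captured. This is an admissible motion, so our strategies can keep track of it, and it keeps counting as captured.

We often use pure pursuit. A pursuer of speed $v$ at distance $D$ from a point of speed at most $w<v$ reaches it within time $D/(v-w)$, and can then stay on it.

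### 2.3 Two Useful Lemmas

A *guide* is a virtual moving point computed by the pursuers.

**Lemma 2.1** (Following a Crowd). *Let $w,\beta,\tau>0$. Let a set $A_0$ of evaders with speeds at most $w$ have diameter at most $\beta\tau$ at time $0$. One can construct, without anticipation, sets $A_0\supseteq A_1\supseteq\cdots$ and a guide such that:*

*(i) $|A_k|\ge b^k|A_0|$, where $b>0$ depends only on an upper bound for $w/\beta$;*

*(ii) the guide starts at any chosen member of $A_0$ and follows a polygonal path at speed $w+\beta$, and each segment is known when it begins;*

*(iii) during $[k\tau,(k+1)\tau]$, all members of $A_k$ are within $2(w+\beta)\tau$ of the guide.*

*Proof.* Suppose that $A_k$ has diameter at most $\beta\tau$ at time $k\tau$, and let $\mathbf z_k$ be the position of one member at that time. At time $(k+1)\tau$, the set $A_k$ lies within $(w+\beta)\tau$ of $\mathbf z_k$. Cover this ball by at most $1/b$ sets of diameter $\beta\tau$. Let $A_{k+1}$ consist of the members in the fullest one. This gives (i) and $\|\mathbf z_{k+1}-\mathbf z_k\|\le(w+\beta)\tau$.

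Put $\mathbf z_{-1}=\mathbf z_0$. During $[k\tau,(k+1)\tau]$, move the guide from $\mathbf z_{k-1}$ to $\mathbf z_k$ along at most two segments of total length $(w+\beta)\tau$. In this period, the guide and the members of $A_k$ all stay within $(w+\beta)\tau$ of $\mathbf z_k$. ∎

**Lemma 2.2** (Confinement to the Evasion Space). *Let a guide start at $\mathbf e$ and move as in Lemma 2.1(ii) at speed $w$. Let a pursuer with speed $v>w$ and radius $r$ start at $\mathbf p$, where $\|\mathbf p-\mathbf e\|>r$. The pursuer has a strategy under which:*

*(i) the guide meets the capture ball within time $\|\mathbf p-\mathbf e\|\big/\big((v-w)\sqrt{1-w^2/v^2}\big)$;*

*(ii) until then, the guide's position $\mathbf x$ satisfies $(\|\mathbf x-\mathbf p\|-r)/v\ge\|\mathbf x-\mathbf e\|/w$.*

*Proof.* See Appendix A. ∎

## 3 Multiple Pursuers Versus One Crowd

### 3.1 Problem Statement

Throughout this section, $m\ge1$ pursuers and a *crowd* of $n$ evaders start in a ball of radius $\sigma$.

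**Problem 3.1.** How many members of the crowd can be captured in time $O(\sigma)$?

**Problem 3.2.** How many pursuers suffice to capture all of them in time $O(\sigma)$?

We ignore the goal region for now. In Section 4, $\sigma$ will be too small for the crowd to reach it during a maneuver. In Model II we assume that the maneuver lasts no longer than the reaction time and that no other pursuer captures members of the crowd.

The pursuers use speed at most $v_P$. Except in Lemma 3.2 they act as points, and any point fixed relative to the center of the capture ball and lying in it can play this role. We rescale so that $v_P=1$ and the evaders' speeds are at most $\nu=1/\alpha$. In the proofs we take $\sigma=1$ and center the ball at the origin. Constants in this section depend only on $\alpha$.

The pursuers can take up positions ahead of the crowd. Given a constant $D$, put $t_1=(2D+2)/(1-\nu)$. At time $t_1$ the crowd lies in the ball $B_1$ of radius $1+\nu t_1$. Since $2+\nu t_1+D=t_1-D$,

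**(P)** a pursuer can reach any point within distance $D$ of $B_1$ by time $t_1-D$.

### 3.2 One Pursuer

**Lemma 3.1** (One Pursuer, Model I). *There is $\gamma=\gamma(\alpha)\in(0,1/3)$, with $1/3-\gamma=O(1/\log\alpha)$ as $\alpha\to\infty$, such that one pursuer captures at least $cn^\gamma$ members of the crowd within time $K\sigma$.*

*Proof.* Let $K\ge2/(1-\nu)$. For real $x>0$, let $\varphi(x)$ be the number of captures that can be guaranteed within time $K\sigma$ against any crowd of at least $x$ members. This number does not depend on $\sigma$, and $\varphi(x)\ge1$. Suppose that
$$\varphi(x)\ge J\varphi(bx)\quad\text{for all }x\ge x_0,\tag{1}$$
where $J\ge2$ and $0<b<1$. Induction then gives $\varphi(x)\ge(x/x_0)^\gamma$ with $\gamma=\log J/\log(1/b)$. We prove (1) in two ways.

*Any $\alpha>1$.* Put $K_0=4/(1-\nu)$ and $K=(K_0+1)(K_0+3)$. Suppose that the pursuer and a set of evaders lie in a ball of radius $R$. Take $\beta=(1-\nu)/2$ and $\tau=R/(2K)$, and choose a constant fraction of the set with diameter at most $\beta\tau$. Apply Lemma 2.1 to it with $w=\nu$.

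The pursuer reaches the guide within time $K_0R$, which is a bounded number of periods. A constant fraction of the set is then within $2\tau=R/K$ of the pursuer. The strategy defining $\varphi$ can be run on that fraction in further time $R$.

For $x\ge2$, split the crowd into two parts, each of size at least $x/3$. Treat the first part as above with $R=1$, and then the second with $R=K_0+2$. The total time is at most $K$. This proves (1) with $J=2$ and a constant $b$, which we may take below $1/8$.

*Large $\alpha$.* Let $\alpha\ge240$ and $K=10$. Let $Q$ be the largest multiple of $12$ with $Q\le\alpha/10$. Divide $[-1,1]^3$ into $Q^3$ equal cubes. Up to time $10$, each evader stays within $3/Q$ of the center of its initial cube.

Some vertical column of $Q$ cubes initially contains at least $x/Q^2$ evaders. Let $x\ge4Q^3$ and $g=\lceil x/(4Q^3)\rceil\le x/(2Q^3)$. The column contains at least $(x/Q^2-Qg)/g\ge Q$ disjoint groups of $g$ evaders, each group lying in one cube. Choose $Q/12$ of them.

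The pursuer goes to the column and travels along its axis, which takes time at most $5$. For each chosen group, it starts at the center of the group's cube, runs the strategy defining $\varphi$, and returns. Each such excursion takes time at most $60/Q$, so the total time is at most $10$. This proves (1) with $J=Q/12$ and $b=1/(4Q^3)$. The resulting exponent is below $1/3$ and equals $1/3-O(1/\log\alpha)$. ∎

### 3.3 Tracking a Crowd by Regular Matchings

A team gains more than the sum of its members by spreading through the crowd. We keep the pursuers distributed like the evaders, however the evaders move.

**Theorem 3.1** (A Team, Model I). *Within time $K\sigma$, the pursuers capture at least $c\min\{n,\ m^{4/3-\gamma}n^\gamma\}$ members of the crowd.*

*Proof.* If $m$ is bounded by a constant, Lemma 3.1 suffices. So we assume that $m$ is large. Let $\Lambda$ be a large integer constant and $q$ a positive integer, both chosen below. Put
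$$g=\lceil n/q^3\rceil,\quad \ell=\frac{3}{\Lambda q},\quad \tau=\frac{12\ell}{1-\nu},\quad w=\frac{1+\nu}{2}.$$

*Step 1: guides.* Fix a unit cube $B_0$, and let $B$ be the concentric cube of side $3$. Divide $B$ into $(\Lambda q)^3$ cells of side $\ell$. Order the cells so that consecutive ones share a face.

Represent each member of the crowd by a *token*, its nearest point in $B$. Tokens have speed at most $\nu$. Add $g$ stationary tokens to each cell. Then add further stationary tokens until there are $g(\Lambda^3+1)q^3$ in all.

At each time $k\tau$, list the tokens in the order of their cells and cut the list into groups of $g$. Every cell holds at least $g$ tokens, so a group meets at most two consecutive cells. Its diameter is therefore at most $3\ell$.

Join each group at time $k\tau$ to each group at time $(k+1)\tau$ by one edge for every token they share. This bipartite multigraph is $g$-regular, so it has a perfect matching by König's theorem [21]. The successive matchings link the groups into $(\Lambda^3+1)q^3$ chains.

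For each chain, let $\mathbf z_k$ be the position at time $k\tau$ of a token in its current group. Consecutive groups share a token, so
$$\|\mathbf z_{k+1}-\mathbf z_k\|\le6\ell+\nu\tau=w\tau .$$
Put $\mathbf z_{-1}=\mathbf z_0$, and move the chain's guide straight from $\mathbf z_{k-1}$ to $\mathbf z_k$ during $[k\tau,(k+1)\tau]$. The guide stays in $B$ and has speed at most $w<1$. At each time $k\tau$ it is within $2\tau$ of every token of its group.

*Step 2: deployment.* Use (P) with $D=6/(1-\nu)$. Cover $B_1$ by a constant number $J$ of unit cubes that meet it. Carry out Step 1 for each of these cubes, and assign one pursuer to each guide. We take the largest $q$ with $J(\Lambda^3+1)q^3\le m$, so $q^3\asymp m$.

Each pursuer flies to the center of its cube and then catches its guide, which takes further time at most $3/(1-w)=D$. So every pursuer is on its guide at time $t_1$.

At that time one cube $B_0$ contains a set $A$ of at least $n/J$ members of the crowd. For one more unit of time these members stay in $B$ and coincide with their tokens.

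*Step 3: capture.* The pursuers assigned to $B_0$ play $q$ rounds, each starting at a multiple of $\tau$. Suppose that a pursuer's group contains $k$ uncaptured members of $A$ at the start of a round. Since $k\le g$, Lemma 3.1 lets it capture at least $ck^\gamma\ge ckg^{\gamma-1}$ of them in time $O(\tau)$. It then returns to its guide in time $O(\tau)$.

Thus a round lasts $O(\ell)$, with a constant independent of $\Lambda$. For large $\Lambda$, all $q$ rounds end by time $t_1+1$.

The groups partition the tokens, so each round removes a fraction at least $cg^{\gamma-1}$ of the uncaptured members of $A$. In the end at least $cn\min\{1,qg^{\gamma-1}\}$ evaders have been captured. If $n\le q^3$, then $g=1$ and this is at least $cn$. Otherwise $g\le2n/q^3$, and $nqg^{\gamma-1}\ge cq^{4-3\gamma}n^\gamma$. Since $q^3\asymp m$, the theorem follows. ∎

### 3.4 Random Walks on the Crowd

When the evaders have a reaction time, the exponent $\gamma$ can be raised to $1/3$. Each pursuer performs a random walk whose states are evaders. Its position is uniformly distributed over a fixed half of the crowd at every step. Occasional long steps keep it from returning too often to places that it has cleared.

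**Theorem 3.2** (A Team, Model II). *Within time $K\sigma$, the expected number of members of the crowd that are captured is at least $c\min\{n,\ mn^{1/3}\}$.*

*Proof.* Condition on the past and on any randomness used by the evaders. Their trajectories during the maneuver are then fixed, although the pursuers do not know them. If $n$ is bounded by a constant, one capture suffices. So we assume that $n$ is large. By ignoring one evader if necessary, we also assume that $n$ is even.

*Step 1: the strategy.* Choose $n/2$ evaders uniformly at random and call them *anchors*. The others are *targets*. The pursuers never capture an anchor. Each pursuer independently chooses a uniformly random anchor $a_0$, and is on it at time $t_0=2/(1-\nu)$.

Up to time $t_0+1$ the crowd stays in a cube of side $D=2(t_0+2)$. Let $h$ be the largest integer with $8^h\le n/2$, and put $\ell=2^{-h}D$. For $0\le k\le h$, partition the cube into dyadic *$k$-cells* of side $2^k\ell$. There are at most $8^{-k}n/2$ of them.

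Let $L=\lfloor2^h/\Lambda\rfloor$ for a large constant $\Lambda$, so that $L\asymp n^{1/3}$. For $1\le t\le L$, let $k(t)$ be the largest $k$ such that $4^k$ divides $t$. Each pursuer, independently of the others, performs steps $t=1,\dots,L$. Step $t$ consists of the following actions, where cell membership refers to the beginning of the step.

1. Draw $a_t$ uniformly from the anchors in the $k(t)$-cell that contains $a_{t-1}$.
2. Let $Q$ be the $0$-cell that contains $a_t$, and let $s_Q$ be its number of anchors. Give each target a fresh independent number, uniform in $[0,1]$. Consider the uncaptured targets in $Q$ whose numbers are at most $1/s_Q$. If there are any, pursue the one with the smallest number until it is captured.
3. Go to $a_t$ and stay on it until the step ends.

These actions fit into time $K_12^{k(t)}\ell$ for a constant $K_1$, and we let step $t$ last exactly this long. All steps therefore begin at deterministic times. Their total duration is at most
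$$K_1\ell\sum_{k\ge0}2^k\frac{L}{4^k}\le\frac{2K_1D}{\Lambda},$$
which is at most $1$ when $\Lambda$ is large.

For the analysis, let $b_t$ be the target that action 2 would select if captured targets remained eligible along their fixed trajectories. It may be undefined. If $b_t$ is defined and still uncaptured, then it is the target actually selected. Hence *every defined $b_t$ is captured by the end of step $t$*. Given the set of anchors, the sequences $(a_t,b_t)_t$ of different pursuers are independent.

*Step 2: one step.* Fix the set of anchors. The transition matrix in action 1 is symmetric, and hence doubly stochastic. So every $a_t$ is uniform on the $n/2$ anchors.

Given $a_t\in Q$, a particular target in $Q$ equals $b_t$ with probability at most $1/s_Q$. Consequently, for any conditioning on draws made before step $t$,
$$\max_j\Pr(b_t=j)\le\max_a\Pr(a_t=a).\tag{2}$$
In particular, $\Pr(b_t=j)\le2/n$.

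Let $s'_Q$ be the number of targets in $Q$, captured or not. Given $a_t\in Q$, the target $b_t$ is defined with probability
$$1-(1-1/s_Q)^{s'_Q}\ge\tfrac12\min\{1,s'_Q/s_Q\}.$$
So $b_t$ is defined with probability at least $\frac1n\sum_Q\min\{s_Q,s'_Q\}$.

Now average over the choice of anchors. A cell with $n_Q$ evaders contains $\lfloor n_Q/2\rfloor$ disjoint pairs. Each pair consists of an anchor and a target with probability at least $1/2$. Thus $\mathbb E\min\{s_Q,s'_Q\}\ge(n_Q-1)/4$. There are at most $n/2$ cells of level $0$, so
$$\Pr(b_t\text{ is defined})\ge1/8.\tag{3}$$

*Step 3: returns.* Fix the anchors again. Let $s<t$, and choose $k$ with $4^k\le t-s<4^{k+1}$. Some step $u\in(s,t]$ has $k(u)\ge k$. Condition on all draws before step $u$, which determine $b_s$.

Let $s^*$ be the number of anchors in the $k(u)$-cell of $a_{u-1}$ at the beginning of step $u$. Then $a_u$ takes each value with probability at most $1/s^*$. Doubly stochastic transitions preserve this bound, so it holds for $a_t$. By (2) it also holds for $b_t$.

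Since $a_{u-1}$ is uniform, $\mathbb E[1/s^*]$ is the number of $k(u)$-cells containing an anchor, divided by $n/2$. This is at most $8^{-k}$. Therefore
$$\Pr(b_s\text{ and }b_t\text{ are defined and equal})\le8^{-k}\le8(t-s)^{-3/2}.\tag{4}$$

*Step 4: counting.* Let $Z_j$ be the number of pairs (pursuer, step) for which $b_t=j$. Let $X$ be the number of evaders $j$ with $Z_j>0$, all of which are captured.

By (3), $\mathbb E\sum_jZ_j\ge mL/8$. To bound the second moment, use (4) for two steps of one pursuer. For steps of different pursuers, use conditional independence and $\Pr(b_t=j)\le2/n$. Since $\sum_dd^{-3/2}$ converges,
$$\mathbb E\sum_jZ_j^2\le CmL+2(mL)^2/n .$$
The Cauchy–Schwarz inequality now gives
$$\mathbb EX\ge\frac{(\mathbb E\sum_jZ_j)^2}{\mathbb E\sum_jZ_j^2}\ge c\min\{n,mL\}.\qquad∎$$

Positive capture radii offer a second way to capture.

**Lemma 3.2** (Sweeping, Model II). *If the pursuers have radii $r_i\le\sigma$, then within time $K\sigma$ the expected number of captures is at least $cn\min\{1,\sum_ir_i^2/\sigma^2\}$.*

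*Proof.* Put $D'=3+2/(1-\nu)$ and use (P) with $D=D'+2$. Cover $B_1$ by a constant number $J$ of unit cubes that meet it.

Each pursuer independently chooses one of these cubes at random. It also chooses a uniform point of the horizontal square of side $D'$ concentric with the cube's bottom face. It leaves this point at time $t_1$ and moves upward at unit speed.

Consider an evader that lies in the chosen cube at time $t_1$. The pursuer reaches its height within time $1/(1-\nu)$, at a moment that does not depend on the random point. At that moment, the horizontal projection of the disk of radius $r_i$ around the evader lies in the square. So $P_i$ meets each evader with probability at least $\pi r_i^2/(JD'^2)$. Independence between the pursuers gives the claim. ∎

### 3.5 Capturing the Whole Crowd

Define
$$\theta=\frac{3-3\gamma}{4-3\gamma}\ \text{ in Model I},\qquad\theta=\frac23\ \text{ in Model II}.\tag{5}$$
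In Model I, $2/3<\theta<3/4$ and $\theta=2/3+O(1/\log\alpha)$.

**Theorem 3.3** (Complete Capture). *Let $0<\delta<1$. If $m\ge Cn^\theta$, then the whole crowd is captured within time $K\sigma$. This holds surely in Model I, and with probability at least $1-\delta$ in Model II. Only $C$ depends on $\delta$.*

*Proof.* By Theorems 3.1 and 3.2, there are constants $\lambda\in(0,1)$ and $K'$ with the following property. If $x^\theta$ or more pursuers share a ball of radius $s$ with at most $x$ evaders, then after time $K's$ at most a fraction $\lambda^2$ of these evaders remains. In Model II this holds in expectation.

For a constant $\Lambda\ge1$, put
$$n_k=\Lambda n\lambda^k,\qquad\sigma_k=\lambda^{k/6}.$$
We play rounds $k=0,1,\dots$ as long as $n_k\ge1$. Round $k$ lasts $K'\sigma_k$, so the total duration is at most a constant $T_0$ independent of $\Lambda$.

Use (P) with $D=T_0+1$, and start the rounds at time $t_1$. During the rounds the crowd stays within $T_0$ of $B_1$. For each $k$, partition this region using $O(\sigma_k^{-3})$ grid cubes of side $\sigma_k$. By time $t_1$, station a separate team of $\lceil n_k^\theta\rceil$ pursuers at the center of each cube. Since $\theta\ge2/3$, the number of pursuers used is at most
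$$C\sum_{k\ge0}\lambda^{-k/2}(\Lambda n)^\theta\lambda^{k\theta}=O\big((\Lambda n)^\theta\big).$$

In round $k$, each team of that round attacks the uncaptured evaders that are in its cube when the round begins. Let $X_k$ be the number of uncaptured evaders before round $k$. If $X_k\le n_k$, then $X_{k+1}\le\lambda^2X_k$, surely in Model I and in conditional expectation in Model II.

In Model I it follows that $X_k\le n_k$ for all $k$. In Model II, Markov's inequality shows that $k$ is the first index with $X_k>n_k$ with probability at most $\lambda^{2k}n/n_k=\lambda^k/\Lambda$. These probabilities sum to at most $\delta$ when $\Lambda$ is large. If there is no such index, then $X_k\le n_k<1$ after the last round. ∎

## 4 Capture Strategies for the Whole Game

### 4.1 Classes, Guards and Capacity

We return to the original units and fix some constants. Put
$$w_0=\frac{v_E+v_P}2,\qquad D_0=(1+\bar v)(H+1)+H,\qquad T=\frac{D_0+2}{(v_P-w_0)\sqrt{1-w_0^2/v_P^2}},$$
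$$R=v_PT+3,\qquad\kappa=\frac\varepsilon{20},\qquad\beta=\min\Big\{\frac{\varepsilon}{10R},\frac{v_P-v_E}4\Big\}.$$
Let $K$ be such that every maneuver of Section 3 lasts at most $K\sigma$. Choose $\sigma$ so that $T/\sigma$ is an integer and
$$v_E(K+1)\sigma<\kappa.\tag{6}$$
Finally, put $\tau=\sigma/(2v_P)$ and $\rho=\beta\tau/2$. Then $\rho\le\min\{\beta,\sigma/4\}$ and $(R+3)\rho\le\varepsilon/20$.

**Definition 4.1** (Classes and Guards). Partition space into grid cubes of side $\rho$, and partition the speeds into intervals of length $\rho$. A *class* $\mathcal K$ is a nonempty set consisting of all evaders with a given initial cube and speed interval.

Let $n_{\mathcal K}=|\mathcal K|$. Let $\mathbf e_{\mathcal K}$ and $w_{\mathcal K}$ be the initial position and speed of a slowest member. Let $Y_{\mathcal K}$ be the set of points of $(\rho\mathbb Z)^2\times\{0\}$ within distance $R$ of $\mathbf e_{\mathcal K}$. The *guards* of $\mathbf y\in Y_{\mathcal K}$ are
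$$G_{\mathcal K}(\mathbf y)=\Big\{i\ :\ \frac{(\|\mathbf y-\mathbf p_i\|-r_i)^+}{v_{P_i}}+\varepsilon\le\frac{\|\mathbf y-\mathbf e_{\mathcal K}\|}{w_{\mathcal K}}\Big\}.$$

Thus a guard is a pursuer whose evasion space, in the sense of [1], excludes $\mathbf y$ with a time margin $\varepsilon$.

**Definition 4.2** (Capacity). Put $W=\sum_{\mathcal K}W_{\mathcal K}$, where
$$W_{\mathcal K}=\min\Big\{n_{\mathcal K},\ \min_{\mathbf y\in Y_{\mathcal K}}\sum_{i\in G_{\mathcal K}(\mathbf y)}\big(n_{\mathcal K}^{1/3}+n_{\mathcal K}r_i^2\big)\Big\}.$$

Each $Y_{\mathcal K}$ has bounded size, so $W$ is computed in $O(N_pN_e+N_e\log N_e)$ operations on real numbers.

When a class is fixed, we drop its subscript from $n,\mathbf e,w,Y,G$. We use three consequences of the definitions.

- Every guard starts within $R'=(1+\bar v)R+H$ of $\mathbf e$.
- If $\mathbf y_0$ is a point of $Y$ nearest to $\mathbf e$, then every guard of $\mathbf y_0$ starts within $D_0$ of $\mathbf e$.
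- If $\mathbf y_0$ has a guard, then $\|\mathbf y_0-\mathbf e\|\ge\varepsilon$. All members of the class then start above height $\varepsilon-2\rho>\kappa$.

### 4.2 The Value of the Game

**Lemma 4.1** (Flight in Formation). *Fix a class and $\mathbf y\in Y$. With the head start, the class has open-loop trajectories under which at most*
$$C\sum_{i\in G(\mathbf y)}(n^{1/3}+nr_i^2)$$
*of its members are captured, and all others reach the goal.*

*Proof.* By time $2\rho$, the members move to distinct points of a cubic lattice of spacing $a=\rho/\lceil n^{1/3}\rceil$ in their initial cube. The lattice then translates at speed $w$ by the vector $\mathbf y-(0,0,2\rho)-\mathbf e$. The motion ends at a time
$$t_f\le\|\mathbf y-\mathbf e\|/w+4\rho .$$
Each trajectory ends in the goal region, within $4\rho$ of $\mathbf y$.

Suppose that $P_i$ captures a member. Being faster, it could follow the rest of that trajectory and then continue to $\mathbf y$. Its capture ball would reach $\mathbf y$ after moving for a time at most
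$$t_f-2\varepsilon+4\rho\le\|\mathbf y-\mathbf e\|/w-\varepsilon .$$
So only guards of $\mathbf y$ make captures.

In the frame of the lattice, the path of $P_i$ has length at most a constant. Put $b=\max\{a,r_i\}$. The $r_i$-neighborhood of the path is covered by $C/b$ balls of radius $2b$. Each ball contains at most $125(b/a)^3$ lattice points. Hence $P_i$ captures at most $Cb^2/a^3\le C(n^{1/3}+nr_i^2)$ members. ∎

**Theorem 4.1** (Value of the Game). *For every deployment satisfying Assumption 2.1:*

*(i) $V_{\rm I}^+\le CW$ and $V_{\rm II}^+\le CW$;*

*(ii) $V_{\rm II}\ge cW$;*

*(iii) if all capture radii are zero, then $V_{\rm I}\ge cN_e^{\gamma-1/3}W$.*

*Proof.* For (i), each class applies Lemma 4.1 with a minimizing point $\mathbf y$.

For (ii) and (iii), first fix one class with $W_{\mathcal K}>0$. We bring a sufficiently strong group of pursuers close to a constant fraction of this class, and then apply Section 3. In Model II the pursuers decline all captures until that moment.

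*Step 1: leaders.* Divide the pursuers that start within $R'$ of $\mathbf e$ into *types*, according to initial position, speed and radius at resolution $\rho$. The number of types is bounded by a constant. For each $\mathbf y\in Y$, we can therefore select a type that contains a guard of $\mathbf y$ and satisfies
$$\sum_{i\text{ in the type}}(n^{1/3}+nr_i^2)\ge cW_{\mathcal K}.\tag{7}$$

Each selected type gets a virtual *leader*. The leader starts at the position of one member and has the smallest speed and the smallest radius in the type. All members copy its velocity.

The leader's travel time to $\mathbf y$ exceeds that of a guard in its type by at most $(R+3)\rho\le\varepsilon/2$. So if the leader selected for $\mathbf y$ has initial position $\mathbf p$, speed $v$ and radius $r$, then
$$\frac{(\|\mathbf y-\mathbf p\|-r)^+}{v}\le\frac{\|\mathbf y-\mathbf e\|}{w}-\frac\varepsilon2 .\tag{8}$$

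*Step 2: approach.* The class has diameter at most $2\rho=\beta\tau$ and speeds at most $w+\rho$. Lemma 2.1 gives a guide that starts at $\mathbf e$ and has speed $w'=w+\rho+\beta\le w_0$. Every leader pursues this guide as in Lemma 2.2.

Let $t^*\ge0$ be the first time that the guide lies in the capture ball of a leader. The leader selected for $\mathbf y_0$ starts within $D_0+2$ of $\mathbf e$, so $t^*\le T$.

We claim that the guide stays above height $\kappa$ up to time $t^*$. Otherwise it visits a point $\mathbf x$ of height $\kappa$. Since $\|\mathbf x-\mathbf e\|\le v_PT$, some $\mathbf y\in Y$ lies within $2\kappa$ of $\mathbf x$. Lemma 2.2(ii), applied to the leader selected for $\mathbf y$, gives
$$\frac{\|\mathbf y-\mathbf p\|-r}{v}\ge\frac{\|\mathbf y-\mathbf e\|}{w'}-4\kappa\ge\frac{\|\mathbf y-\mathbf e\|}{w}-R(\rho+\beta)-4\kappa .$$
This contradicts (8), because $R(\rho+\beta)+4\kappa\le2\varepsilon/5$.

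The sets $A_k$ stay within $2w'\tau\le\sigma$ of the guide during their periods, so the evaders being followed do not reach the goal. At time $t^*$ the current set $A_k$ has at least $b^{T/\tau}n=cn$ members. By (6), none of them can reach the goal during the next $K\sigma$ units of time.

*Step 3: capture.* Consider the type whose leader has met the guide, and let $m$ be its size. Each member $P_i$ is within $r_i+2\rho$ of the guide. Its capture ball therefore contains a ball of radius $\min\{r_i,\sigma/2\}\ge cr_i$ whose center is within $\sigma$ of the guide. Thus this type and the crowd $A_k$ are in the setting of Section 3.

By (7), either $mn^{1/3}\ge cW_{\mathcal K}$ or $n\sum_ir_i^2\ge cW_{\mathcal K}$. Also $n\ge W_{\mathcal K}$. In Model II, Theorem 3.2 or Lemma 3.2 yields at least $cW_{\mathcal K}$ captures in expectation. In Model I with zero radii, Theorem 3.1 yields at least
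$$c\min\{n,mn^\gamma\}\ge cN_e^{\gamma-1/3}W_{\mathcal K}$$
captures.

*Step 4: all classes.* Color each class by its speed interval and by the three indices of its cube modulo $\lceil(2R'+4)/\rho\rceil$. The number of colors is constant. Two classes of one color have points $\mathbf e_{\mathcal K}$ more than $2R'$ apart, so they use disjoint sets of pursuers.

Some color carries a constant fraction of $W$. Apply Steps 1–3 to all classes of that color. In Model II, each pursuer declines to capture evaders outside its own class. ∎

### 4.3 The Number of Pursuers Needed

**Theorem 4.2** (Complete Defense). *Let $\theta$ be given by (5), and let $0<\delta<1$.*

*(i) There is a constant $C$, depending also on $\delta$, with the following property. Suppose that $|G_{\mathcal K}(\mathbf y)|\ge Cn_{\mathcal K}^\theta$ for every class $\mathcal K$ and every $\mathbf y\in Y_{\mathcal K}$. Then all evaders can be captured in Model I. In Model II there is a strategy under which each class is captured entirely with probability at least $1-\delta$.*

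*(ii) Suppose that $|G_{\mathcal K}(\mathbf y)|\le cn_{\mathcal K}^{2/3}$ for some $\mathcal K$ and $\mathbf y\in Y_{\mathcal K}$, and that these guards have radii at most $n_{\mathcal K}^{-1/3}$. Then, with the head start, at least half of $\mathcal K$ can reach the goal in either model.*

*Proof.* Part (ii) follows from Lemma 4.1.

For (i), inspect the evaders at the times $t=\sigma,2\sigma,\dots,T$. *Release* an uncaptured evader at the first inspection at which its height is at most $\kappa$, or at time $T$ if there is no such inspection. It is released to the *job* $(\mathcal K,t,Q)$, where $\mathcal K$ is its class and $Q$ is the grid cube of side $\sigma$ that contains it.

All evaders start above height $\kappa$, so an evader is released above height $\kappa-v_E\sigma$. By (6), it cannot reach the goal before its release or within time $K\sigma$ afterwards.

A job can receive evaders only if $Q$ contains a point $\mathbf x$ with
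$$\|\mathbf x-\mathbf e\|\le(w+\rho)t+2\rho,$$
and, when $t<T$, with height in $[0,\kappa]$. We keep only such jobs. Each class then has a bounded number of jobs.

For each job we find $\mathbf y\in Y$ such that every guard of $\mathbf y$ can bring its capture ball to the center of $Q$ by time $t$.

- If $t<T$, take $\mathbf y\in Y$ within $2\kappa$ of $\mathbf x$. Then $\|\mathbf y-\mathbf e\|/w\le t+(T+2)\rho+2\kappa$. A guard of $\mathbf y$ reaches the center of $Q$ by time $t-\varepsilon+(T+2)\rho+4\kappa+\sigma\le t$.
- If $t=T$, take $\mathbf y=\mathbf y_0$. Its guards start within $D_0+v_ET+2\le v_PT$ of the center of $Q$.

Call these guards *eligible* for the job. Guards start within $R'$ of their class, so each pursuer is eligible for at most a constant number $J$ of jobs.

Give each job of class $\mathcal K$ the demand $d=\lceil C_0n_{\mathcal K}^\theta\rceil$, where $C_0$ is the constant of Theorem 3.3. In Model II, we apply that theorem with $\delta$ divided by the maximum number of jobs of a class. For large $C$, a job of demand $d$ has at least $Jd$ eligible pursuers.

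Counting incidences shows that any set of jobs has at least as many eligible pursuers as its total demand. By Hall's theorem [21], we can assign disjoint teams of the demanded sizes to all jobs.

Each team goes to its cube, waits until time $t$, and applies Theorem 3.3 to the evaders released to its job. These sets of evaders are disjoint, and in Model II each team declines all other captures. This proves (i). ∎

**Remark 4.1.** The pursuit strategies in Theorems 4.1 and 4.2 make polynomially many decisions. Each decision requires polynomially many operations on real numbers, for sorting, sampling or bipartite matching. Between decisions, a pursuer moves straight, waits, or pursues or follows one moving point. No Hamilton–Jacobi–Isaacs equation is solved.

The head start is unnecessary when the evaders choose their own initial positions.

**Corollary 4.1** (Force Law). *Fix a ball $B$ above $\mathcal T$ and finitely many bases. Each base holds $m\ge1$ identical pursuers with zero capture radius. Suppose that for all $\mathbf e\in B$ and $\mathbf y\in\mathcal T$, the pursuers of some base can reach $\mathbf y$ at least $\varepsilon$ earlier than an evader of speed $v_E$ from $\mathbf e$. Let $N$ evaders of speed $v_E$ choose their initial positions in $B$. With constants that also depend on $B$ and the number of bases:*

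*(i) the value in Model II is $\Theta(\min\{N,\ mN^{1/3}\})$;*

*(ii) if $m\ge CN^{2/3}$, all evaders can be captured in Model II with probability at least $0.99$;*

*(iii) if $m\ge CN^\theta$, where $\theta<3/4$ is given by (5), all evaders can be captured in Model I;*

*(iv) if $m\le cN^{2/3}$, at least half of the evaders can reach the goal in either model.*

*Proof.* There are boundedly many classes, and every point of every $Y_{\mathcal K}$ has at least $m$ guards. The largest class shows that $W\ge c\min\{N,mN^{1/3}\}$. Theorems 4.1 and 4.2 give the lower bound in (i), as well as (ii) and (iii).

For the remaining claims, let the evaders start on a lattice of spacing $\asymp N^{-1/3}$ in $B$ and descend vertically. The count at the end of the proof of Lemma 4.1 shows that each pursuer captures at most $CN^{1/3}$ of them. ∎

The hypothesis of Corollary 4.1 is the winning condition of [1] against one evader, strengthened by a margin. In this setting a matching certifies only $O(m)$ captures, and needs $m=\Omega(N)$ to certify a complete defense.

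## 5 Evaders That React Instantly

The factor $N_e^{\gamma-1/3}$ in Theorem 4.1(iii) cannot be replaced by a constant. Evaders that react quickly can keep their density low near the pursuer at every scale.

**Theorem 5.1** (A Smaller Exponent). *Fix a ball $B$ above $\mathcal T$ and one pursuer with speed $v_P$ and zero capture radius, starting at positive distance from $B$. Put*
$$a=\frac{2}{3(\alpha+1)}.$$
*For every $N$, there are initial positions in $B$ and a feedback strategy for $N$ evaders of speed $v_E$ under which all but $CN^{1/(3+a)}$ of them reach the goal. Here $C$ depends only on the speeds, on $B$ and on the pursuer's initial position.*

*Proof.* Rescale time so that $v_P=1$ and $v_E=\nu$. Put $\ell=N^{-1/(3+a)}$, and let $\mathbf p(t)$ be the pursuer's path. For $k\ell\le t<(k+1)\ell$, let $\mathbf q(t)$ be a point of $\ell\mathbb Z^3$ nearest to $\mathbf p((k-1)^+\ell)$. Then $\|\mathbf q(t)-\mathbf p(t)\|\le3\ell$.

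Every evader follows
$$\dot{\mathbf x}=\frac\nu3\left(\frac{\mathbf x-\mathbf q(t)}{\sqrt{\|\mathbf x-\mathbf q(t)\|^2+\ell^2}}-(0,0,2)\right).$$
Its speed is at most $\nu$, and it descends at rate at least $\nu/3$. So every uncaptured evader reaches the goal by a constant time $T_1$. No capture occurs before a constant time $t_0>0$.

Let $\Phi_t$ be the flow of this field on $\mathbb R^3$. The divergence of the field is at least
$$\frac{2\nu}{3(\|\mathbf x-\mathbf q(t)\|+\ell)}.$$

For each multiple $t$ of $\ell$ in $[t_0,T_1+\ell]$, define
$$U_t=\{\mathbf x\in B:\|\Phi_t(\mathbf x)-\mathbf q(t)\|\le5\ell\}.$$
Every captured evader started in one of these sets. For $\mathbf x\in U_t$ and $0\le s\le t$, we have
$$\|\Phi_s(\mathbf x)-\mathbf q(s)\|\le11\ell+(1+\nu)(t-s).$$
Liouville's formula gives
$$\det D\Phi_t(\mathbf x)\ge\exp\int_0^t\frac{2\nu\,ds}{3(12\ell+(1+\nu)s)}=\Big(1+\frac{(1+\nu)t}{12\ell}\Big)^a\ge c\ell^{-a}.$$
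Hence $U_t$ has volume at most $C\ell^{3+a}$. The union $U$ of these sets has volume at most $C\ell^{2+a}$.

The set $U$ depends only on $\mathbf q$. Consecutive values of $\mathbf q$ are lattice points at distance at most $3\ell$, so at most $e^{C/\ell}$ functions $\mathbf q$ can occur.

Choose the $N$ initial positions independently and uniformly in $B$. For each $\mathbf q$, the number of them in $U$ is binomial with mean at most $C_1N\ell^{2+a}=C_1/\ell$. It exceeds $\Lambda/\ell$ with probability at most $(eC_1/\Lambda)^{\Lambda/\ell}$. For a large constant $\Lambda$, a union bound gives initial positions for which every $U$ contains at most $\Lambda/\ell=\Lambda N^{1/(3+a)}$ of them. ∎

**Remark 5.1.** Take one base and $m=1$ in Corollary 4.1. Then $W\asymp N^{1/3}$, while Theorems 4.1 and 5.1 place the value in Model I between $cN^\gamma$ and $CN^{1/(3+a)}$. Both exponents lie strictly between $0$ and $1/3$, and both tend to $1/3$ as $\alpha\to\infty$. The evasion strategy above has a reaction time of order $\ell$. So the constant in Theorem 4.1(ii) must depend on the reaction time.

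## 6 Conclusion

We analyzed the multiplayer reach-avoid game with consecutive captures as a whole. When the evaders have a positive reaction time and pursuers may decline captures, an explicit capacity determines the value up to a constant factor and a short head start. A crowd of $N$ evaders then requires $\Theta(N^{2/3})$ point pursuers. When the evaders react instantly, $O(N^\theta)$ pursuers with $\theta<3/4$ still suffice, for any speed advantage.

The main open question is the exact team-size exponent under instant reaction. It lies between $2/3$ and $\theta(\alpha)$. Theorem 5.1 concerns one pursuer and does not exclude the value $2/3$ for a team. It would also be useful to obtain moderate constants and distributed versions of the strategies.

## Appendix A: Proof of Lemma 2.2

Let $\mathbf p(t)$ and $\mathbf e(t)$ be the positions of the pursuer and the guide. Put $a=v/w>1$ and
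$$f_t(\mathbf x)=\|\mathbf x-\mathbf p(t)\|-a\|\mathbf x-\mathbf e(t)\|-r .$$
Before capture, $f_t(\mathbf e(t))>0$. Along the ray from $\mathbf e(t)$ in the direction of the guide's motion, $f_t$ decreases strictly to $-\infty$. It therefore has a unique zero $I$ on that ray. The pursuer heads for $I$ at full speed. During one segment of the guide's path, $I$ is fixed and $f_t(I)=0$.

*(i)* Let $\chi_p$ and $\chi_e$ be the angles of the possibly degenerate triangle $\mathbf p(t),\mathbf e(t),I$ at its first two vertices. The distance $\|\mathbf p(t)-\mathbf e(t)\|$ decreases at rate $v\cos\chi_p+w\cos\chi_e$.

Since $\|I-\mathbf e(t)\|\le\|I-\mathbf p(t)\|/a$, we have $\cos\chi_p\ge\sqrt{1-a^{-2}}$. Since $\chi_p+\chi_e\le\pi$, we have $\cos\chi_e\ge-\cos\chi_p$. The rate is therefore at least $(v-w)\sqrt{1-a^{-2}}$.

*(ii)* We show that $f_0(\mathbf x)<0$ implies $f_t(\mathbf x)<0$ at all times before capture. Otherwise, let $t$ be the first time with $f_t(\mathbf x)=0$, and consider the segment in use just before $t$. Then $\mathbf x\ne I$, because $f(I)$ vanishes throughout that segment. Also $\mathbf x$ differs from $\mathbf e(t)$ and $\mathbf p(t)$, where $f_t$ is nonzero.

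Put $s_1=\|I-\mathbf e(t)\|$ and $s_2=\|\mathbf x-\mathbf e(t)\|$. The corresponding distances from $\mathbf p(t)$ are $as_1+r$ and $as_2+r$. Let $\psi_e$ and $\psi_p$ be the angles subtended by $I$ and $\mathbf x$ at $\mathbf e(t)$ and $\mathbf p(t)$. The law of cosines gives
$$\begin{aligned}\|I-\mathbf x\|^2&=(s_1-s_2)^2+2s_1s_2(1-\cos\psi_e)\\&=a^2(s_1-s_2)^2+2(as_1+r)(as_2+r)(1-\cos\psi_p).\end{aligned}$$
If $\cos\psi_p\le\cos\psi_e$, the second expression would be at least $a^2$ times the first. This is impossible, since $\mathbf x\neq I$.

So the left derivative of $f_t(\mathbf x)$ in $t$, which equals $v(\cos\psi_e-\cos\psi_p)$, is negative. This contradicts the choice of $t$.

Since $f_t(\mathbf e(t))>0$ before capture, we conclude that $f_0(\mathbf e(t))\ge0$. By continuity this also holds at the moment of capture. ∎
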